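\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{From Airy to Poisson statistics in a 2D random Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

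\begin{document}
\maketitle

\begin{abstract}
We consider the random Schr\"odinger operator of Kotowski and Vir\'ag on a rhombus of side $n$ in the hexagonal lattice, and let its parameters depend on $n$. We show that their Tracy--Widom limit theorem for the smallest positive eigenvalue holds if and only if the parameters are subcritical by much more than $n^{-1/3}$. In the window of width $n^{-1/3}$, which we enter by tuning the deterministic edge weights, the bottom of the spectrum converges to a point process defined by disjoint paths in the directed landscape. Past the window, along every sequence of parameters converging to a critical point, the limit is Poisson.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the way Tracy--Widom fluctuations disappear in a random Schr\"odinger operator on the hexagonal lattice. The operator was introduced by Kotowski and Vir\'ag \cite{KV}, who expressed its small eigenvalues through partition functions of the log-Gamma polymer \cite{Sep}. We find the exact range of parameters in which their limit theorem holds, and we describe the bottom of the spectrum as the parameters leave this range.

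The lattice has two vertices $b_z,c_z$ for each $z\in\{1,\dots,n\}^2$. They are joined by a blue edge, and red edges join $b_z$ to $c_{z+(1,0)}$ and $c_{z+(0,1)}$ whenever these exist. The blue edges carry independent weights $g_z$ with the Gamma distribution of shape $\gamma$ and scale $1$. The red edges carry the weight $\rho>0$. Let $H_n$ be the weighted adjacency operator and let $\lambda_{n,1}\leq\lambda_{n,2}\leq\dots$ be its positive eigenvalues. The mixed model of \cite{KV} is the case $\rho=1$. Up to a constant factor in $H_n$, changing $\rho$ is the same as changing the scale of the Gamma distribution.

Let $\Psi$ be the digamma function and $\gamma^*=1.4616\dots$ its positive root. For the mixed model, \cite{KV} proves that $-\log\lambda_{n,1}$ has GUE Tracy--Widom fluctuations if $\gamma<\gamma^*$. Barraquand, Corwin and Dimitrov \cite{BCD} extended this to every fixed $\gamma<\gamma_c:=2\gamma^*$. They also proved that $-\log\lambda_{n,1}$ has order $n^{1/3}(\log n)^{2/3}$ at $\gamma_c$ and order $\log n$ for fixed $\gamma>\gamma_c$.

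We let $(\gamma,\rho)=(\gamma_n,\rho_n)$ be any sequence converging in $(0,\infty)^2$, and put:
\[
\mu=\log\rho-\Psi(\gamma/2),\qquad \chi=\Psi'(\gamma/2),\qquad \sigma=(-\Psi''(\gamma/2))^{1/3},
\]
\[
a_n=\frac{2\sigma}{\chi}\,\mu\, n^{1/3},\qquad \alpha_{n,k}=\frac{-\log\lambda_{n,k}-2\mu n}{\sigma n^{1/3}}.
\]
The critical points are those with $\mu=0$. For $\rho=1$, the centering and scaling of $\alpha_{n,k}$ are those of \cite{KV}.

\begin{theorem}\label{th:range}
The variable $\alpha_{n,1}$ converges to the GUE Tracy--Widom distribution if and only if $a_n\to+\infty$. In the mixed model this happens if and only if $n^{1/3}(\gamma_c-\gamma_n)\to+\infty$.
\end{theorem}

Comparing $2\mu n$ with $n^{1/3}$ would suggest a window of width $n^{-2/3}$. The true window is wider because the ends of the polymer can slide along the sides of the square. Sliding by $n^{2/3}$ already gains order $n^{1/3}$, and it costs only $\mu n^{2/3}$.

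To describe the window, let $\cL$ be the directed landscape \cite{DOV}. For nondecreasing $\bx,\by\in\R^k$, let $\cL(\bx,t;\by,t')$ be the supremum of the total length of $k$ paths from $(x_i,t)$ to $(y_i,t')$ that are disjoint on $(t,t')$, as in \cite{DZ}. For $a\in(0,\infty]$ define $\xi^a_1,\xi^a_2,\dots$ by:
\[
\xi_1^a+\dots+\xi_k^a=\cM_k(a):=\sup_{\bx,\by}\Big\{\cL(\bx,0;\by,1)-a\sum_{i=1}^k(|x_i|+|y_i|)\Big\}.
\]
For $a=\infty$ we take $\bx=\by=0$, and then $\xi^\infty$ is the Airy point process \cite{DZ}. Convergence of infinite sequences will mean convergence of finite-dimensional distributions.

\begin{theorem}\label{th:window}
Let $\gamma>0$ be fixed and let $\rho_n$ be such that $a_n\to a\in(0,\infty]$. Then $(\alpha_{n,k})_{k\geq1}$ converges to $(\xi^a_k)_{k\geq1}$.
\end{theorem}

The endpoint $a=\infty$ contains the Airy limit conjectured in \cite{KV} for the mixed model. For $\gamma<\gamma^*$ that limit already follows by combining \cite{KV} with \cite{AH}.

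Past the window the eigenvalues decouple. Let $\Pi_1>\Pi_2>\dots$ be the points of a Poisson process with intensity $e^{-y}dy$, and let $\mu_\pm=\max\{\pm\mu,0\}$.

\begin{theorem}\label{th:poisson}
Suppose that $\mu\to0$ and $\limsup a_n\leq0$. Put:
\[
\cE_0=\log\min\Big\{n^{1/3},\frac{1}{n^{1/3}\mu_+}\Big\},\qquad
s_n=\max\Big\{\Big(\frac{6\cE_0}{\sigma^3n}\Big)^{1/3},\Big(\frac{24\mu_-}{\sigma^3}\Big)^{1/2}\Big\}.
\]
There are deterministic $L_n$ such that $\big(s_n(-\log\lambda_{n,k}-L_n)\big)_{k\geq1}$ converges to $(\Pi_k)_{k\geq 1}$. If the first term in the maximum is the larger one, then $L_n=2\mu n+(\frac32+o(1))\cE_0/s_n$. Otherwise $L_n=(1+o(1))\log(n^2s_n^5)/s_n$.
\end{theorem}

A sharper estimate of $L_n$ is given in \eqref{eq:Ln}. No rate of convergence of $\mu$ or $a_n$ is assumed, and this lets us match the last two theorems.

\begin{corollary}\label{cor:interp}
As $a\to\infty$, the sequence $\xi^a$ converges to the Airy point process. As $a\to0$, there are constants $c_a\sim(\frac34\log\frac1a)^{2/3}$ such that $\big((6\log\frac1a)^{1/3}(\xi^a_k-c_a)\big)_{k\geq1}$ converges to $(\Pi_k)_{k\geq1}$.
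\end{corollary}

A determinantal interpolation between the Airy and Poisson processes was studied by Johansson \cite{Joh}, and Chen and Pu \cite{CP} proved a Gumbel limit for the maximum of the Airy$_1$ process over a long interval.

Theorems \ref{th:range} and \ref{th:poisson} allow both parameters to vary. In Theorem \ref{th:window} the shape $\gamma$ is fixed, because the convergence theorems that we quote from \cite{AH,Zha} are stated for fixed shape. We expect the same limit for $\rho=1$ and varying $\gamma$, but we do not prove it. We do not treat the case $\lim\mu<0$, or the i.i.d.\ model of \cite{KV}.

The proofs are organized as follows. Section \ref{sec:eigen} recalls the passage from eigenvalues to polymers and gives a rank one approximation of the matrix of partition functions. Section \ref{sec:stat} introduces stationary polymers, which we use in Section \ref{sec:range} to prove Theorem \ref{th:range}. In Section \ref{sec:window} we prove Theorem \ref{th:window} by passing from one path to several disjoint paths. In Section \ref{sec:poisson} we prove Theorem \ref{th:poisson} by showing that large partition functions form isolated clusters, each of which produces one eigenvalue. Three technical lemmas are proved in Section \ref{sec:app}.

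\section{Eigenvalues and polymers}\label{sec:eigen}

Nothing in this section uses the law of the weights. We replace the coordinates $(i,j)$ by $(x,t)=(i-j,i+j-2)$, and call the integer points with $x+t$ even \emph{sites}. The square becomes:
\[
D=\{(x,t):|x|\leq t\leq N-|x|\},\qquad N=2n-2.
\]
A \emph{line} consists of the sites with a given $t$, and a \emph{row} of the sites with a given $j$. A site $z$ has successors $z^\pm=z+(\pm1,1)$ and predecessors $z_\pm=z+(\pm1,-1)$. Paths move from sites to their successors.

Put $\theta=\gamma/2$, $\psi=\Psi(\theta)$ and $w_z=e^\psi/g_z$. The weight of a path is the product of $w_z$ over its sites. Let $Z(u,v)$ be the total weight of the paths from $u$ to $v$. For $k$-tuples, let $Z(\bu,\bv)$ be the total weight of the families of $k$ vertex-disjoint paths from $\bu$ to $\bv$. Define:
\[
G(u,v)=e^{\mu(t_v-t_u)}Z(u,v),\qquad u,v\in D.
\]

\begin{lemma}[\cite{KV}]\label{lm:kv}
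The singular values of $G$ are $e^\psi/\lambda_{n,k}$. The product of the $k$ largest ones lies between $\max|\det G_{\bu,\bv}|$ and $n^{2k}\max|\det G_{\bu,\bv}|$, where the maximum is over all $k\times k$ minors.
\end{lemma}

\begin{proof}
The positive eigenvalues of $H_n$ are the singular values of the matrix $A$ with nonzero entries $A(z,z)=g_z$ and $A(z,z^\pm)=\rho$. Its Neumann series gives $A^{-1}(u,v)=(-1)^{t_v-t_u}e^{-\psi}G(u,v)$. The product in question is the norm of $\bigwedge^kG$, whose entries are the minors.
\end{proof}

The Lindstr\"om--Gessel--Viennot formula gives $|\det(Z(u_i,v_j))|\leq Z(\bu,\bv)$. By planarity, equality holds if $\bu$ lies on the lower boundary of $D$ and $\bv$ on the upper one. Also, if every path from $u$ to $v'$ meets every path from $u'$ to $v$, then exchanging their tails gives:
\begin{equation}\label{eq:cross}
Z(u,v')Z(u',v)\leq Z(u,v)Z(u',v').
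\end{equation}

A \emph{forward solution} for the weights $w$ satisfies $Y(z)=w_z(Y(z_-)+Y(z_+))$. A \emph{backward solution} satisfies $B(z)=w_z(B(z^-)+B(z^+))$. For positive solutions, iterating these equations gives:
\begin{equation}\label{eq:triv}
Z(u,v)\leq Y(v)/Y(u_-),\qquad Z(u,v)\leq B(u)/B(v^+).
\end{equation}

Let $X$ be a positive function on a strip $t_0\leq t\leq t_1$. It determines weights $w$ on $t_0<t\leq t_1$ for which $1/X$ is a forward solution. It also determines \emph{dual weights} $\tilde w$ on $t_0\leq t<t_1$ for which $X$ is a backward solution, as in \cite{Sep,GRSY}. We now express $Z$, which always refers to $w$, through backward solutions for $\tilde w$. For nonnegative $F,F'$ put:
\[
\Phi(F,F')(z)=\frac{F(z_-)F'(z_+)-F(z_+)F'(z_-)}{F(z_-)+F(z_+)+F'(z_-)+F'(z_+)}.
\]
As a function of the four values, $\Phi$ is homogeneous of degree one, and its partial derivatives lie in $[-1,1]$. Moreover:
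\begin{equation}\label{eq:phimin}
|\Phi(F,F')(z)|\leq\min\{F(z_-)+F(z_+),\,F'(z_-)+F'(z_+)\}.
\end{equation}

The next identity is a discrete Darboux transformation.

\begin{lemma}\label{lm:wronskian}
Let $t_0<t_u\leq t_v\leq t_1$. On the line $t_v-1$, split $X=X^<+X^>$ into its parts to the left and to the right of $v$. Extend both parts as backward solutions for $\tilde w$, and put $q=X^</X$. Then:
\[
X(v)Z(u,v)=\Phi(X^<,X^>)(u)=\frac{q(u_-)-q(u_+)}{1/X(u_-)+1/X(u_+)}.
\]
\end{lemma}

\begin{proof}
The second equality is a rearrangement. Write $\Phi=\Phi(X^<,X^>)$. On the line $t_v$ it vanishes except at $v$, where it equals $X(v)w_v$. Let $t_u<t_v$. Then $q(u_+)$ is the average of $q$ over $u$ and $u+(2,0)$, with weights proportional to $X$. Hence $q(u)-q(u_+)=\Phi(u^+)/X(u)$, and likewise $q(u_-)-q(u)=\Phi(u^-)/X(u)$. Adding these, we get $\Phi(u)=w_u(\Phi(u^-)+\Phi(u^+))$, which is the recursion for $Z(\cdot,v)$.
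\end{proof}

\begin{proposition}\label{prop:rankone}
Let $B_-,B_0,B_+$ be positive backward solutions for $\tilde w$, such that $B_0/B_-$ and $B_+/B_0$ are nondecreasing on every line and $\max\{B_-,B_+\}\leq X\leq B_-+B_+$. Then for $t_0<t_u\leq t_v\leq t_1$:
\[
\Big|Z(u,v)-\frac{\Phi(B_-,B_+)(u)}{X(v)}\Big|\leq2\,\frac{B_0(u_-)+B_0(u_+)}{B_0(v)}.
\]
\end{proposition}

\begin{proof}
The ratio of two backward solutions at a site is an average of the ratios at its successors. So on the line $t_v-1$ we have $0\leq X-B_-\leq B_+\leq B_0B_+(v)/B_0(v)$ to the left of $v$, and $B_-\leq B_0B_-(v)/B_0(v)$ to the right of $v$. Thus:
\begin{equation}\label{eq:halves}
|X^<-B_-|\leq B_0\,X(v)/B_0(v)
\end{equation}
on this line, and therefore on all earlier lines. The same bound holds for $|X^>-B_+|$. Now apply Lemma \ref{lm:wronskian} and the bound on the derivatives of $\Phi$.
\end{proof}

\section{Probabilistic results}\label{sec:prob}

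From now on, ``i.i.d.\ weights'' have the law of $e^\psi/g_z$, and $w$ is defined at all sites. Constants $c,C>0$ may change from line to line. In Sections \ref{sec:stat} and \ref{sec:app} all estimates are uniform for $\gamma$ in compact sets. We write $O_P(1)$ for a quantity bounded in probability, and $o_P(1)$ for one tending to zero in probability.

\subsection{Stationary polymers and a change of measure}\label{sec:stat}

For $|\eta|<\theta$, let $\nu_\eta$ be the law of the ratio of independent Gamma variables with shapes $\theta+\eta$ and $\theta-\eta$. Put:
\[
m_\eta(x,t)=t\psi-\tfrac{t+x}{2}\Psi(\theta+\eta)-\tfrac{t-x}{2}\Psi(\theta-\eta)=f(\eta)t-\beta(\eta)x.
\]
Here $f(\eta)=\sigma^3\eta^2/2+O(\eta^4)$ is even and $\beta(\eta)=\chi\eta+O(\eta^3)$ is odd.

A \emph{profile} with center $v$ and slopes $(\eta_1,\eta_2)$ is a random function $X$ on the line through $v$, with $X(v)=1$ and independent ratios $X(x+2,t)/X(x,t)$. These have law $\nu_{\eta_1}$ to the left of $v$ and $\nu_{\eta_2}$ to the right. Fix sites $o,v$ with $t_o<t_v$. We consider two laws for a positive function $X$ on the strip $t_o\leq t\leq t_v$, taken up to a constant factor:
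\begin{itemize}
\item Under $\Pp$, the first line carries a profile with center $o$, and the weights $w$ are i.i.d.\ and independent of it.
\item Under $\Q$, the last line carries a profile with center $v$, and the dual weights $\tilde w$ are i.i.d.\ and independent of it.
\end{itemize}
The next lemma combines the Burke property of \cite{Sep} with the change of parameters behind the identity of Rains \cite{Rai} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}.

\begin{lemma}\label{lm:dual}
We have $\displaystyle \Big(\frac{X(o)}{X(v)}\Big)^{\eta_2-\eta_1}d\Pp=\exp\Big(\int_{\eta_1}^{\eta_2}m_\eta(v-o)\,d\eta\Big)\,d\Q$.
\end{lemma}

\begin{proof}
First let $t_v=t_o+1$, so that the edges of the strip form a zigzag. Attach to the edge $(z,z^\pm)$ the variable $e^\psi X(z^\pm)/X(z)$. For a site $p$ of the zigzag, let $\Pp_p$ make these variables independent Gamma with shape $\theta\pm\eta$, where $\eta=\eta_1$ to the left of $p$ and $\eta=\eta_2$ to the right. At a site other than $p$, the two adjacent variables have a Gamma sum of shape $\gamma$ and an independent ratio of law $\nu_\eta$. The sum is $e^\psi/w$ at an upper site and $e^\psi/\tilde w$ at a lower site, and the ratio is a step of $X$ on the other line. Hence $\Pp_o=\Pp$ and $\Pp_v=\Q$.

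Moving $p$ to a neighbor $p'$ changes the shape of one variable. Comparing the two Gamma densities gives the asserted formula with $p,p',\Pp_p,\Pp_{p'}$ in place of $o,v,\Pp,\Q$. We multiply these formulas along the zigzag.

For a wider strip, use induction to move the center to the line $t_v-1$. The profile on that line and the weights $w$ on the last line are then independent of each other and of the earlier dual weights, so the first case applies.
\end{proof}

Given i.i.d.\ weights and a center $v$, couple the profiles with slopes $(\eta,\eta)$ by using the same quantile of $\nu_\eta$ at each step. Let $B_\eta$ be the resulting backward solutions. By Lemma \ref{lm:dual} with $\eta_1=\eta_2$, the law of the ratios of $B_\eta$ is translation invariant, and $1/B_\eta$ evolves forward with i.i.d.\ weights. For $\eta<\eta'$ the ratio $B_{\eta'}/B_\eta$ is nondecreasing on the last line, and by averaging on every line. Let a superscript indicate the part of a solution generated by a portion of the last line. Then for $y$ on that line:
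\begin{equation}\label{eq:exit}
B_{\eta'}^{\leq y}\leq\frac{B_{\eta'}(y)}{B_\eta(y)}B_\eta,\qquad B_\eta^{\geq y}\leq\frac{B_\eta(y)}{B_{\eta'}(y)}B_{\eta'}.
\end{equation}
Under $\Q$ we build the $B_\eta$ from $\tilde w$ and the quantiles of the steps of $X$, and we normalize $X(v)=1$. If $\eta_1\leq\eta\leq\eta_2$, then on the last line, and hence everywhere:
\begin{equation}\label{eq:sandwich}
B_\eta\leq X\leq B_{\eta_1}+B_{\eta_2}.
\end{equation}

For small $s>0$ put $\Lambda(s)=\int_{-s/2}^{s/2}f(\eta)\,d\eta$, and define scaled coordinates of $z=(x,t)$:
\[
\hat x=s\beta(s/2)\,x\sim\tfrac12\chi s^2x,\qquad \hat t=4s\Lambda'(s)\,t\sim\tfrac12\sigma^3s^3t,\qquad \|z\|=\max\{|\hat x|,|\hat t|\}.
\]
We write $\hat z=(\hat x,\hat t)$, and all distances refer to $\|\cdot\|$. The unit squares of the scaled grid are called \emph{cells}. As $s\to0$, for bounded $b$:
\begin{equation}\label{eq:mean}
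s\,m_{bs}(z)=(b^2+o(1))\hat t-(2b+o(1))\hat x,\qquad \Lambda(s)t=(\tfrac1{12}+o(1))\hat t.
\end{equation}
The proof of the following estimates is postponed to Section \ref{sec:app}.

\begin{lemma}\label{lm:fluct}
Let $\Delta(z,z')=\log(B_\eta(z)/B_\eta(z'))-m_\eta(z'-z)$.
\begin{enumerate}[(a)]
\item If $|\eta|\leq\theta/2$, $0\leq\lambda\leq c$ and $z'-z=(x,t)$, then $\E e^{\lambda|\Delta(z,z')|}\leq Ce^{C\lambda^3|t|+C\lambda^2(|x|+|\eta t|)}$.
\end{enumerate}
Now fix $A\geq1$ and $z$. Let $s$ be small and $|\eta|\leq As$. With constants depending on $A$:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item The variable $\Delta_d=s\max_{\|z'-z\|\leq d}|\Delta(z,z')|$ satisfies $\E\Delta_d\leq Cd^{1/3}$ for $d\leq1$, and $\E e^{A\Delta_d}\leq e^{Cd}$ for $d\geq1$.
\item For $r\geq1$, with probability at least $1-Ce^{-cr^{1/6}}$ we have $s|\Delta(z,z')|\leq r+\|z'-z\|^{3/5}$ for all $z'$.
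\end{enumerate}
\end{lemma}

\begin{lemma}\label{lm:moment}
Let $-s\leq\eta_1<\eta_2\leq s$ and $\lambda=\eta_2-\eta_1$. For cells $U\ni u$ and $V\ni v$:
\[
\E\max_{U\times V}Z^\lambda\leq C\exp\Big(\int_{\eta_1}^{\eta_2}m_\eta(v-u)\,d\eta\Big).
\]
In particular, $\E\max_{U\times V}Z^s\leq C\exp(|\hat t_v-\hat t_u|-|\hat x_v-\hat x_u|/2)$.
\end{lemma}

\begin{proof}
Moving $u$ or $v$ by a bounded distance changes the integral by $O(1)$. So we may take $v$ on the last line of $V$ and replace $u$ by a site $o$ just before $U$. If $t_o\geq t_v$ there are no paths. Otherwise, by Lemma \ref{lm:dual}, it suffices to bound the $\Q$-expectation of $(\max Z/X(o))^\lambda$. By \eqref{eq:triv} and \eqref{eq:sandwich}:
\begin{equation}\label{eq:ZX}
\frac{Z(u',v')}{X(o)}\leq\Big(\frac{B_{\eta_1}(u'_-)}{B_{\eta_1}(o)}+\frac{B_{\eta_2}(u'_-)}{B_{\eta_2}(o)}\Big)\frac{1}{B_{\eta_1}(v')}.
\end{equation}
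Now use Lemma \ref{lm:fluct}(b) and the Cauchy--Schwarz inequality. For the last claim, take $(\eta_1,\eta_2)=(0,s)$ or $(-s,0)$ and use \eqref{eq:mean}.
\end{proof}

\subsection{The range of Tracy--Widom fluctuations}\label{sec:range}

Here and in Section \ref{sec:window} we take $s=1/(\sigma n^{1/3})$, so that the scaled height of $D$ tends to $1$. By Lemma \ref{lm:kv}:
\[
\alpha_{n,1}+\dots+\alpha_{n,k}=M_{n,k}+o(1),\qquad M_{n,k}:=s\log\max|\det G_{\bu,\bv}|-ks\mu N.
\]
We have $s\log G(u,v)-s\mu N=s\log Z(u,v)-P(u,v)$, where for $\mu>0$:
\begin{equation}\label{eq:penalty}
P(u,v):=s\mu(t_u+N-t_v)\geq(1+o(1))\,a_n(|\hat x_u|+|\hat x_v|).
\end{equation}
Equality holds for $u$ on the lower boundary and $v$ on the upper one. Lemma \ref{lm:moment} and a union bound over pairs of cells give, simultaneously for all $u,v\in D$:
\begin{equation}\label{eq:global}
s\log Z(u,v)\leq O_P(1)+3\log(2+|\hat x_u|+|\hat x_v|).
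\end{equation}

\begin{lemma}\label{lm:local}
Suppose that $\liminf a_n>0$ and $M_{n,k}\geq-O_P(1)$. Then for the tuples attaining $M_{n,k}$, the numbers $s\mu t_{u_i}$, $s\mu(N-t_{v_i})$, $\hat x_{u_i}$ and $\hat x_{v_i}$ are $O_P(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:penalty} and \eqref{eq:global}, all entries satisfy $s\log G-s\mu N\leq O_P(1)-P/2$. Apply this to the largest of the $k!$ terms of the determinant.
\end{proof}

We will use the following fact several times. It follows by comparing the expectations of $\arctan Y_n$ and $\arctan Y'_n$.
\begin{itemize}
\item[(F)] Suppose that $Y_n\geq Y_n'-o_P(1)$, that $Y'_n$ converges in law to $Y$, and that $\limsup\Pp(Y_n>y)\leq\Pp(Y\geq y)$ for all $y$. Then $Y_n-Y'_n=o_P(1)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:range}]
Let $p=(0,0)$, $p'=(0,N)$ and $Y'_n=s\log Z(p,p')$. By \cite[Theorem 2.1]{KQ}, which allows $\gamma_n$ to be any sequence converging in $(0,\infty)$, the variable $Y'_n$ converges to the GUE Tracy--Widom law. Clearly $M_{n,1}\geq Y'_n$. Below, $A$ is large, $\delta$ is small depending on $A$, and $j$ is an even integer with $j\sim\delta s^{-2}$.

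Suppose that $a_n\to+\infty$. By Lemma \ref{lm:local}, with probability tending to one the maximizing pair $(u,v)$ has $t_u\leq j/2$ and $N-t_v\leq j/2$. Put $u_0=(-j,0)$, $v_0=(-j,N)$ and $y=(j+1,N+1)$. Construct the fields $B_\eta$ from the weights $w$ with center $y$, and let $B=B_{As}$. A path from $u_0$ to $y$, or to a site to the right of $y$, meets every path from $u$ to $v$. So \eqref{eq:cross} and \eqref{eq:exit} give:
\[
\frac{Z(u,v)}{Z(u_0,v)}\leq\frac{B(u)}{B^{\geq y}(u_0)},\qquad B^{\geq y}(u_0)\geq B(u_0)-B_0(u_0).
\]
By \eqref{eq:mean} and Lemma \ref{lm:fluct}(a), $s\log B(u_0)$ is $A^2$ up to an error of order $\sqrt A$, while $s\log B_0(u_0)=O_P(1)$. For large $A$ we thus have $B^{\geq y}(u_0)\geq B(u_0)/2$ with probability close to one. For small $\delta$, Lemma \ref{lm:fluct}(b) then gives $s\log Z(u,v)\leq s\log Z(u_0,v)+\eps$ with probability at least $1-\eps$.

The same argument with time reversed replaces $v$ by $v_0$. Hence $M_{n,1}\leq s\log Z(u_0,v_0)+2\eps$ with probability at least $1-2\eps$. Since $Z(u_0,v_0)$ has the law of $Z(p,p')$, the Tracy--Widom limit follows.

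Suppose now that $a_n$ is bounded above along a subsequence. Take $u=(j,j)$, the center $y=(-1,N+1)$, and $B=B_{-As}$. In the same way, for large $A$ we have with probability at least $0.9$:
\[
\frac{Z(u,p')}{Z(p,p')}\geq\frac{B^{\leq y}(u)}{B(p)}\geq\frac{B(u)}{2B(p)}.
\]
By Lemma \ref{lm:fluct}(b), replacing $u$ by $(j,0)$ changes $s\log B(u)$ by $o_P(1)$. So $s\log(B(u)/B(p))$ is asymptotically Gaussian, with variance $\chi\delta$ and mean $O(A\delta)$. Also $P(u,p')\leq C\delta$. For small $\delta$ we get $\Pp(M_{n,1}-Y'_n>c\sqrt\delta)\geq1/4$ along the subsequence. By (F), $M_{n,1}$ cannot have the Tracy--Widom limit.
\end{proof}

\subsection{Non-intersecting paths in the critical window}\label{sec:window}

In this section $\gamma$ is fixed. We quote four results, written in our normalization. For a site $p$, let $p^k$ denote the $k$ consecutive sites of its row starting at $p$. Let $\cA_1>\cA_2>\dots$ be the parabolic Airy line ensemble.

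\begin{enumerate}[(K1)]
\item The function $(\hat u,\hat v)\mapsto s\log Z(u,v)$ converges in law to $\cL$, uniformly on compact subsets of $\{\hat t_u<\hat t_v\}$ \cite{Zha}.

\item Take a row lying at scaled time $1+o(1)$ above $p$, and label its sites by consecutive integers $m$. Define $\ell_1(m)+\dots+\ell_k(m)=\log Z(p^k,(m-k+1,\dots,m))$. As functions of $\hat x-\hat x_p$, the curves $(s\ell_i)_{i\geq1}$ converge in law to $(\cA_i)_{i\geq1}$, uniformly on compact sets \cite[Corollary 25.2]{AH}.

\item For sites $m^1_1<\dots<m^1_k$ of that row, invariance under the geometric RSK correspondence \cite{NY,Cor} gives:
\[
Z(p^k,(m^1_1,\dots,m^1_k))=\sum\exp\sum_{l=1}^k\sum_{i=1}^{k-l+1}\big(\ell_l(m^l_i)-\ell_{l-1}(m^l_i-1)\big).
\]
Here $\ell_0=0$, and the first sum is over integer arrays with $m^l_i<m^{l+1}_i\leq m^l_{i+1}$.
\end{enumerate}

There are polynomially many such arrays. So $s\log Z(p^k,\cdot)$ converges, locally uniformly and jointly with the curves, to:
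\[
F_k(\bx)=\max\sum_{l=1}^k\sum_{i=1}^{k-l+1}(\cA_l-\cA_{l-1})(x^l_i),
\]
where $\cA_0=0$, $x^1=\bx$ and $x_i^l\leq x_i^{l+1}\leq x_{i+1}^l$. In particular:
\begin{equation}\label{eq:Fk}
0\leq\sum_i\cA_1(x_i)-F_k(\bx)\leq k^2\max_{[x_1,x_k]}(\cA_1-\cA_k).
\end{equation}

\begin{enumerate}[(K1)]
\setcounter{enumi}{3}
\item The length of a continuous path $\pi$ is the infimum of $\sum_j\cL(\pi(t_{j-1}),t_{j-1};\pi(t_j),t_j)$ over partitions. The function $\cL(\bx,t;\by,t')$ is continuous and has independent time increments. It composes in time by maximizing over the intermediate tuple, and it is invariant under time reversal and $1{:}2{:}3$ scaling. Moreover, $\cL(0^k,0;\cdot,1)$ has the law of $F_k$. These facts come from its identification in \cite{DZ} with the limit of multi-path Brownian last passage percolation, which obeys the zero temperature form of (K3).
\end{enumerate}

We also recall from \cite{DOV} that $\cL$ is bounded above on bounded sets, and that $\cL(x,0;y,1)+(x-y)^2$ grows at most logarithmically. It follows that $\cM_k(a)$ is finite and continuous on $(0,\infty]$. We couple the weights for different $n$ so that (K1) holds almost surely. With probability tending to one, all weights that we use lie in $[n^{-C},n^C]$, so a weight counted twice where two paths are joined can be ignored.

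We need one more estimate, for short times. Apply Lemma \ref{lm:moment} with $s\delta^{-1/3}$ in place of $s$, and take a union bound over $O(\delta^{-7/3})$ pairs of cells. For fixed $R$ and large $n$, with probability at least $1-C_R\delta^{2/3}$:
\begin{equation}\label{eq:short}
s\log Z(z,z')\leq3\delta^{1/3}\log(1/\delta)-c\,\delta^{-1/3}|\hat x_{z'}-\hat x_z|
\end{equation}
for all $\|z\|,\|z'\|\leq R$ with $\hat t_{z'}-\hat t_z\leq2\delta$.

\begin{lemma}\label{lm:lower}
Let $t<t'$, $\hat u_i\to(x_i,t)$ and $\hat v_i\to(y_i,t')$, where $\bx,\by$ are strictly increasing. Then $s\log Z(\bu,\bv)\geq\cL(\bx,t;\by,t')-o_P(1)$.
\end{lemma}

\begin{proof}
Choose disjoint paths $\pi_i$ whose total length is within $\eps$ of the supremum. They have finite length and $\cL$ is locally bounded above, so $\cL$ between any two points of $\pi_i$ is bounded below. With probability close to one, and for deterministic $d$ and $R$, this lower bound is at least $-R$, and the paths lie in $[-R,R]$ at mutual distance at least $4d$.

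Divide $[t,t']$ into intervals of small length $\delta$, on which each path oscillates by less than $d/2$. Approximate the division points of $\pi_i$ by sites $z_{i,j}$, starting with $u_i$ and ending with $v_i$. By (K1), $Z(z_{i,j},z_{i,j+1})\geq e^{-(R+1)/s}$. By \eqref{eq:short}, the lattice paths in this sum that move sideways by $d$ have total weight at most $\exp((1-cd\delta^{-1/3})/s)$, which is negligible. Concatenations of the remaining paths are disjoint for different $i$. The claim follows from (K1) and the definition of length.
\end{proof}

For the upper bound we embed the polymer in a longer one, whose limit law is known. We then use an event of positive probability on which the added pieces imitate the penalty \eqref{eq:penalty}.

\begin{proposition}\label{prop:upper}
Fix $b,R>0$ and $\delta\in(0,1/2)$. Take two rows that cross $x=0$ at scaled times $\delta+o(1)$ and $1-\delta+o(1)$. Put:
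\[
M_n^\delta=\max_{\bz,\bz'}\Big\{s\log Z(\bz,\bz')-b\sum_i(|\hat x_{z_i}|+|\hat x_{z'_i}|)\Big\},
\]
where $\bz,\bz'$ are $k$-tuples on these rows with $|\hat x|\leq R$. Let $\cM^\delta$ be defined like $\cM_k(b)$, with times $\delta$ and $1-\delta$. Then $M_n^\delta\leq\cM^\delta+o_P(1)$.
\end{proposition}

\begin{proof}
Replace the weights below the first row and above the second by fresh independent ones. Take sites $p,p'$ with scaled positions tending to $(0,\delta-1)$ and $(0,2-\delta)$, and put $Y_n=s\log Z(p^k,p'^k)$. We may assume that (K2) holds almost surely in the two outer regions, rotated by $180$ degrees in the upper one. The limits $\cA,\cA'$ can be taken independent of each other, of $\cL$, and of all the middle weights. Let $F_k,F_k'$ be the corresponding functions, and put:
\[
Y=\sup_{\bx,\by}\{F_k(\bx)+\cL(\bx,\delta;\by,1-\delta)+F'_k(\by)\}.
\]
Cutting the paths where they enter and leave the middle region writes $Z(p^k,p'^k)$ as a sum of products of three partition functions. By continuity, the supremum defining $Y$ may be restricted to strictly increasing rational tuples. Hence Lemma \ref{lm:lower} gives $Y_n\geq Y-o_P(1)$. By (K4), $Y$ has the law of $(3-2\delta)^{1/3}\sum_{i\leq k}\cA_i(0)$, and by (K2) this is also the limit law of $Y_n$. So $Y_n=Y+o_P(1)$ by (F).

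Fix $\eps\in(0,1)$. Choose $H$ so that $\sup_x(\cA_1(x)+b|x|)<H-1$ with positive probability. By the Brownian Gibbs property \cite{CH} we can resample the top $k$ curves on $[-R-1,R+1]$. This shows that with positive probability:
\[
\cA_1(x)\leq H-b|x|\ \text{ for all }x,\qquad \cA_k(x)\geq H-b|x|-\eps\ \text{ for }|x|\leq R.
\]
Let $\Omega$ be the event that this holds for both $\cA$ and $\cA'$. On $\Omega$, \eqref{eq:Fk} gives $Y\leq2kH+\cM^\delta$ and $Y_n\geq2kH+M_n^\delta-4k^2\eps-o(1)$. Therefore:
\[
\Pp(\Omega\cap\{M_n^\delta>\cM^\delta+5k^2\eps\})\to0.
\]
The two events are independent and $\Pp(\Omega)>0$, so the probability of the second tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
We start with lower bounds. Using $k$ consecutive sites of a row at the bottom corner of $D$ and $k$ at the top corner, we get $M_{n,k}\geq Y'_{n,k}-o(1)$, where by (K2) the sequence $(Y'_{n,k})_k$ converges in law to $(\cM_k(\infty))_k$. If $a<\infty$, we also apply Lemma \ref{lm:lower} to tuples on the lower and upper boundary, where \eqref{eq:penalty} is an equality. This gives $M_{n,k}\geq\cM_k(a)-o_P(1)$.

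For the upper bound, fix a finite $b\in(0,a)$ and $\eps>0$. By Lemma \ref{lm:local}, with probability close to one the maximizing tuples have $|\hat x|\leq R-1$ for a large $R$, and scaled times $o(1)$ and $1-o(1)$. We bound their minor using $Z(\bu,\bv)$, and take the two rows of Proposition \ref{prop:upper}.

Consider the families in which some path reaches $|\hat x|=R$ before it enters the first row or after it leaves the second. By \eqref{eq:short} and \eqref{eq:global}, their weight is at most $\exp((O_P(1)-c\delta^{-1/3})/s)$, which is negligible for small $\delta$. Cut each remaining path at its first site on the first row and at its last site on the second row. Drop the disjointness condition on the outer pieces, and bound them by \eqref{eq:short}. Once $c\delta^{-1/3}\geq b$, the triangle inequality moves the penalty \eqref{eq:penalty} to the cut points. So for small $\delta$ and large $n$:
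\[
\Pp(M_{n,k}>M_n^\delta+\eps)\leq\eps.
\]
By scaling, $\cM^\delta$ has the law of $(1-2\delta)^{1/3}\cM_k((1-2\delta)^{1/3}b)$. Apply Proposition \ref{prop:upper}, and let $\delta\to0$, $\eps\to0$ and $b\uparrow a$. We obtain $\limsup\Pp(M_{n,k}>y)\leq\Pp(\cM_k(a)\geq y)$. By (F), each $M_{n,k}$ is within $o_P(1)$ of its lower bound, and the lower bounds converge jointly in $k$.
\end{proof}

\subsection{Poisson statistics past the window}\label{sec:poisson}

We now assume the hypotheses of Theorem \ref{th:poisson}, and choose a new scale $s$. Put $J(s)=s\Lambda'(s)-\Lambda(s)$. The Taylor coefficients of $f$ are nonnegative, so $\Lambda(s)/s^3$ and $J(s)/s^3$ are increasing. Their limits at zero are $\sigma^3/24$ and $\sigma^3/12$. Define $s_0$ by $NJ(s_0)=\cE_0$. There are two cases:
\begin{enumerate}[(I)]
\item If $\Lambda(s_0)+\mu s_0\geq0$, put $s=s_0$, $\cE=\cE_0$ and $T=N$.
\item Otherwise, let $s>s_0$ solve $\Lambda(s)+\mu s=0$, and put $\cE=\cE_0+5\log(s/s_0)$ and $T=\cE/J(s)$. Then $T\leq N(s_0/s)^3\cE/\cE_0\leq N$.
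\end{enumerate}
Here $T$ will be the length of the relevant paths, and $e^\cE$ roughly the number of their possible positions. Write $\Lambda=\Lambda(s)$ and $\Lambda'=\Lambda'(s)$, and put:
\[
\tau=4s\Lambda'T,\qquad \kappa=\frac{\Lambda+\mu s}{4s\Lambda'}\geq0,\qquad L_0=(\mu+\Lambda')T.
\]
Thus $\tau$ is the scaled value of $T$, and $(\Lambda+\mu s)t=\kappa\hat t$. In both cases $s\sim s_n\to0$, $\tau\sim6\cE\to\infty$ and $\mu\geq-Cs^2$. Moreover:
\begin{equation}\label{eq:L0}
sL_0=\kappa\tau+\cE\geq s\mu_+N+\cE.
\end{equation}
In case (I), $s(1+\kappa)$ is comparable to $s+\mu_+/s$. In case (II), $\kappa=0$ and $\tau$ is comparable to $\log n$. It follows that:
\begin{equation}\label{eq:entropy}
e^\cE=\frac{\tau^{O(1)}}{s(1+\kappa)}\ \text{ in case (I)},\qquad e^\cE=\tau^{O(1)}n^2s^5\ \text{ in case (II)}.
\end{equation}

From now on cells are intersected with $D$. For a pair of sites put:
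\[
\tau'=\hat t_v-\hat t_u,\qquad d(u,v)=|\tau'-\tau|+|\hat x_v-\hat x_u|.
\]
A pair of cells $(U,V)$ is represented by a pair $(u,v)\in U\times V$ with the largest $t_v-t_u$, and inherits its $\tau'$ and $d$. In both cases $\kappa(\tau-\tau')\geq\kappa\hat t_u\geq c\kappa s|\hat x_u|$. There are $O(n^2s^5)$ cells, and in case (I) they form $O(\tau/s)$ columns of height $O(\tau)$. So \eqref{eq:entropy} gives:
\begin{equation}\label{eq:count}
\sum_{(U,V):\,d\leq j}e^{-\kappa(\tau-\tau')/2}\leq j^2\tau^Ce^\cE\qquad\text{for }j\geq1.
\end{equation}

\begin{lemma}\label{lm:chernoff}
For every pair of cells and every $y\geq0$:
\[
\Pp\big(\max_{U\times V}G>e^{L_0-y/s}\big)\leq C\exp\big(2y-\cE-\kappa(\tau-\tau')-c\,d/\sqrt\tau\big).
\]
\end{lemma}

\begin{proof}
Let $T'=t_v-t_u$. Since $\mu\geq-Cs^2$, we have $G\leq e^{\mu T'+C/s}Z$ on $U\times V$. Apply Markov's inequality and Lemma \ref{lm:moment}, using the interval $[\eta_1,\eta_2]$ of length $(1+\eps_1)s$ and midpoint $\eps_2s$, where $\eps_i=\pm\tau^{-1/2}$. By Taylor's formula, the logarithm of the probability is at most:
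\[
C+2y+\kappa\tau'-sL_0+\eps_1s(\mu+\Lambda')(T'-T)-(2+o(1))\eps_2(\hat x_v-\hat x_u)+C\tau'/\tau.
\]
Here $s(\mu+\Lambda')t=(\kappa+\frac16+o(1))\hat t$. Choose the signs of $\eps_1,\eps_2$ and use \eqref{eq:L0}.
\end{proof}

We will use the following scales:
\[
h=\log^2\tau,\qquad R=\log^{14}\tau,\qquad K=\log^{15}\tau,\qquad L_*=L_0-h/s.
\]
Let $G^\circ(u,v)$ be the part of $G(u,v)$ that comes from paths with $|\hat x-\hat x_u|\leq\tau^{1.05}$ throughout.

\begin{definition}\label{def:good}
A pair of sites is \emph{high} if $G>e^{L_*}$ there. A pair of cells is high if it contains such a pair. A high pair of cells, represented by $(u,v)$, is \emph{good} if:
\begin{enumerate}[(G1)]
\item $d(u,v)\leq\tau^{2/3}$;
\item every high pair $(u',v')$ with both sites within $\tau^{1.1}$ of $u$ satisfies $\|u'-u\|,\|v'-v\|\leq R$;
\item on the set $\|u'-u\|,\|v'-v\|\leq3K$, the entries of $G$ are within $e^{L_*}$ of those of $G^\circ$, and within $e^{L_*}$ of those of a matrix of rank at most one.
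\end{enumerate}
Otherwise it is \emph{bad}. The high pairs in (G2) form the \emph{cluster} of a good pair of cells.
\end{definition}

Theorem \ref{th:poisson} rests on the next two lemmas, which are proved in Section \ref{sec:app}.

\begin{lemma}\label{lm:isolation}
The number $\cB$ of bad pairs of cells satisfies $\E\cB\leq\tau^Ce^{-h}$.
\end{lemma}

\begin{lemma}\label{lm:shift}
Let $d(o,v)\leq3\tau^{2/3}$ and $T'=t_v-t_o$.
\begin{enumerate}[(a)]
\item Consider the matrix of $Z(u',v')$, over sites in $t_o<t\leq t_v$ with $\|u'-o\|,\|v'-v\|\leq3K$. Let $\Xi$ be any seminorm of this matrix that is dominated by the sum of the absolute values of the entries. Uniformly in $o,v$, the seminorm, $L\in\R$ and $|y|\leq h$:
\[
\Pp(\Xi>e^{L+y/s})=(1+o(1))e^{-y}\,\Pp(\Xi>e^L)+O(e^{\Lambda T'-sL-\tau^c}).
\]
\item Let $S$ be the set of sites on the line $t_o+1$ within distance $A$ of $o$, where $A$ is a large constant. If $x_o=x_v$ and $s|L-\Lambda'T'|\leq\sqrt\tau$, then:
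\[
\Pp\big(\max_{u\in S}Z(u,v)>e^L\big)\geq c\,\tau^{-2}e^{\Lambda T'-sL}.
\]
\end{enumerate}
\end{lemma}

Let $W=\{z:\|z\|\leq K\}$. The \emph{box} of a pair of sites $(u,v)$, not necessarily in $D$, is $((u+W)\cap D)\times((v+W)\cap D)$. We count boxes by their centers, and define:
\[
\cN'(L)=|W|^{-2}\,\#\{(u,v):d(u,v)\leq2\tau^{2/3},\ G\text{ has operator norm}>e^L\text{ on the box of }(u,v)\}.
\]
We write $\omega$ for any factor of size $(\tau/s)^{O(1)}$. Note that $s\log\omega=o(\log\tau)$.

\begin{proposition}\label{prop:intensity}
There are $L_n$ such that $\E\cN'(L_n+y/s)\to e^{-y}$ locally uniformly in $y$, and:
\begin{equation}\label{eq:Ln}
L_n=(\mu+\Lambda'(s))T+O(s^{-1}\log\cE).
\end{equation}
\end{proposition}

\begin{proof}
Let $I=\E\cN'(L_0)$. On a given box, the norm of $G$ is $e^m\Xi$, where $m$ is the maximum of $\mu(t_{v'}-t_{u'})$ over the box and $\Xi$ is as in Lemma \ref{lm:shift}(a). The error term at $L=L_0-m$ is at most $\exp(CK-\tau^c-\cE-\kappa(\tau-\tau'))$, where $\tau'$ belongs to a pair of cells that meets the box. Each pair of cells meets $O(|W|^2)$ boxes. So \eqref{eq:count} gives:
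\[
\E\cN'(L_0+y/s)=(1+o(1))e^{-y}I+O(e^{-\tau^c})\qquad\text{for }|y|\leq h.
\]
It remains to show that $I=\tau^{O(1)}$, for then we can take $L_n=L_0+s^{-1}\log I$.

A box counted by $\cN'(L_0)$ contains an entry above $e^{L_0}/\omega$. Hence $I\leq\tau^C$, by Lemma \ref{lm:chernoff} and \eqref{eq:count}.

For the lower bound, consider pairs $(o,v)$ with $x_o=x_v$, $S\cup\{v\}\subset D$ and $0\leq\tau-\tau'\leq2/(1+\kappa)$. In case (I) we have $s(1+\kappa)\to0$, and there is such a pair whenever $|\hat x_o|\leq c/(s(1+\kappa))$. In case (II), $o$ can range over a copy of $D$ of height $N-T+cs^{-3}\geq cn/\tau$. By \eqref{eq:entropy}, in both cases we can choose $\tau^{-C}e^\cE$ such pairs, with the sites $o$ at mutual distance greater than $3K$. For each of them, Lemma \ref{lm:shift}(b) shows that $\max_{u\in S}G(u,v)>e^{L_0}$ with probability at least $c\tau^{-2}e^{-\cE}$. At least $|W|^2/2$ boxes contain $S\times\{v\}$, so $I\geq\tau^{-C}$.
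\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
Call $(u,v)\in D^2$ a \emph{peak} if $d(u,v)\leq2\tau^{2/3}$, $G^\circ(u,v)>e^{L_*}$, and $(u,v)$ maximizes $G^\circ$ on its box, with ties broken lexicographically. Its \emph{height} is the logarithm of the norm of $G^\circ$ on this box. Let $\cN(L)$ be the number of peaks of height greater than $L$. A peak is a high pair, and each pair of cells contains at most one peak. We only consider levels $L\geq L_0-h/(2s)$, for which $\omega e^{L_*}=o(e^L)$.

\emph{The expected number of peaks.} By (G1) and (G2), two clusters either coincide or are at distance at least $\tau^{1.1}/2$ at both ends. Let the norm of a cluster be the norm of $G$ restricted to it. On a box meeting the cluster, the norms of $G$ and $G^\circ$ exceed it by at most $\omega e^{L_*}$. On a box containing the cluster, they are within $\omega e^{L_*}$ of it. The number of boxes of either kind is $(1+O(R/K))|W|^2$. By (G3), a cluster of norm at least $e^{L-1}$ contains exactly one peak. Finally, every box counted by $\cN'(L)$ contains a high pair. Together these facts give:
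\[
(1-o(1))\cN(L+1)-C\cB\leq\cN'(L)\leq(1+o(1))\cN(L-1)+C\cB.
\]
By Lemma \ref{lm:isolation} and Proposition \ref{prop:intensity}, $\E\cN(L_n+y/s)\to e^{-y}$.

\emph{Poisson approximation.} Let $E$ be a finite union of intervals that is bounded below. For each pair $(u,v)$, take the indicator that it is a peak with height in $L_n+E/s$. This depends only on the weights within $2\tau^{1.05}$ of $u$. Call two pairs neighbors if their starting points are within $4\tau^{1.05}$. By the Chen--Stein bound \cite{AGG}, the sum of the indicators is within $2(b_1+b_2)$ in total variation of a Poisson variable with the same mean. Here $b_1$ is the sum over neighbors of the products of the probabilities, and $b_2$ is the sum over distinct neighbors of the joint probabilities.

The neighbors of a pair lie in at most $\tau^C$ pairs of cells. So Lemma \ref{lm:chernoff} gives $b_1\leq\tau^Ce^{2h-\cE}\to0$. Distinct peaks do not lie in each other's boxes, so two neighboring peaks lie in bad pairs of cells. Hence $b_2\leq\tau^C\E\cB\to0$. Since $E$ is arbitrary, the heights, centered by $L_n$ and multiplied by $s$, converge to $(\Pi_k)_{k\geq1}$.

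\emph{Singular values.} Apply Lemma \ref{lm:chernoff} with $y=h+d^{1/5}$, and sum using \eqref{eq:count}. With probability tending to one, $G\leq\exp(L_*-d^{1/5}/s)$ on all pairs of cells with $d>\tau^{2/3}$. We may also assume that $\cB=0$. For each cluster, choose one good pair of cells, and restrict its rank one matrix from (G3) to $\|u'-u\|,\|v'-v\|\leq R$. Let $G_1$ be the sum of these blocks.

The absolute row and column sums of $G-G_1$ are at most $\omega e^{L_*}$, and hence so is its norm. Different blocks use different rows and columns, so the nonzero singular values of $G_1$ are the norms of the blocks. These are within $\omega e^{L_*}$ of the norms of the clusters. By Weyl's inequality, the logarithm of the $k$th singular value of $G$ is within $o_P(1)$ of the $k$th largest height. Lemma \ref{lm:kv} now gives the convergence. The stated asymptotics of $L_n$ follow from \eqref{eq:Ln}, \eqref{eq:L0} and \eqref{eq:entropy}.
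\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interp}]
The first claim is the continuity of $\cM_k$ at $\infty$. For the second, take a sequence $a^{(j)}\to0$ and fix $\gamma$. By Theorem \ref{th:window}, we can choose increasing $n_j\geq(a^{(j)})^{-6}$, and $\rho_{n_j}$ with $a_{n_j}=a^{(j)}$, so that the first $j$ coordinates of $\alpha_{n_j}$ and $\xi^{a^{(j)}}$ are within $a^{(j)}$ in the Prokhorov metric. Theorem \ref{th:poisson} applies along this sequence, with $\cE_0=\log(1/a^{(j)})+O(1)$ and $\sigma n^{1/3}s_n=(6\cE_0)^{1/3}$. This proves the claim, with $c_a$ taken to be an $e^{-1}$-quantile of $\xi_1^a$.
\end{proof}

\section{Appendix: estimates for stationary and tilted polymers}\label{sec:app}

It remains to prove Lemmas \ref{lm:fluct}, \ref{lm:isolation} and \ref{lm:shift}. The first uses the method of \cite{EJS}; see \cite{LS} for related polymer estimates. We include its proof because we need uniformity in $\gamma$ and $\eta$.

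The idea behind the other two is as follows. Under $\Q$, the weights $w$ contain one unusually heavy path, while the dual weights are typical. Proposition \ref{prop:rankone} separates this path, as a rank one term, from a remainder controlled by the dual weights. This gives isolation. For the dual weights, the path is a shock started from a V-shaped profile (compare \cite{DS}). As in the work of Ferrari and Fontes \cite{FF}, its fluctuations come from the initial data. So we can raise the path at almost no cost, by slightly tilting that profile.

\begin{proof}[Proof of Lemma \ref{lm:fluct}]
(a) Along a line, $\Delta$ is a sum of centered i.i.d.\ variables with exponential moments, so the claim holds for $t=0$. Let $t>0$, and take $z'=v$ to be the center. For $|x|\leq t$, the function $\eta\mapsto m_\eta=m_\eta(x,t)$ has second derivative comparable to $t$. Its derivative vanishes when $x=\zeta_\eta t$, where:
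\[
\zeta_\eta=\frac{\Psi'(\theta-\eta)-\Psi'(\theta+\eta)}{\Psi'(\theta-\eta)+\Psi'(\theta+\eta)}=O(|\eta|).
\]
By the case $t=0$ and the Cauchy--Schwarz inequality, it suffices to prove that $\E e^{\lambda|\Delta|}\leq Ce^{C\lambda^3t}$ when $|x-\zeta_\eta t|\leq1$. Write $U_\eta=B_\eta^{\leq v}(z)$ and $V_\eta=B_\eta^{>v}(z)$. Lemma \ref{lm:dual} gives:
\begin{equation}\label{eq:ejs}
\E(U_{\eta_1}+V_{\eta_2})^{\eta_1-\eta_2}=\exp\int_{\eta_2}^{\eta_1}m_{\eta'}\,d\eta'.
\end{equation}
Since $B_\eta(z)^\lambda\leq(U_\eta+V_{\eta-\lambda})^\lambda+(U_{\eta+\lambda}+V_\eta)^\lambda$, we get $\E e^{\lambda\Delta}\leq Ce^{C\lambda^3t}$.

For the lower tail, let $t^{-1/3}\leq\lambda\leq c$ and $\eta_0=\eta-\lambda$. Suppose for the moment that $|x-\zeta_{\eta_0}t|\leq1$ instead. Apply Markov's inequality to \eqref{eq:ejs}, first with slopes $(\eta_0,\eta)$ and then with slopes $(\eta_0,\eta_0-\eps\lambda)$ for a small fixed $\eps$. For a suitable $c_1>0$, outside an event of probability $Ce^{-c\lambda^3t}$ we get:
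\[
U_{\eta_0}+V_\eta\geq e^{m_{\eta_0}+c_1\lambda^2t},\qquad U_{\eta_0}\leq\tfrac12e^{m_{\eta_0}+c_1\lambda^2t}.
\]
Then $\log B_\eta(z)\geq\log V_\eta\geq m_\eta-C\lambda^2t$. Moving the endpoint back by $O(\lambda t)$ along its line changes $\Delta$ by at most $\lambda^2t$, outside an event of probability $Ce^{-c\lambda^3t}$. Thus $\Pp(\Delta<-y)\leq C\exp(-cy^{3/2}t^{-1/2})$ for $y\leq ct$, and by monotonicity for $y\leq Ct$. For $y\geq Ct$, bounding $B_\eta(z)$ from below by a single path gives $\Pp(\Delta<-y)\leq e^{-cy}$. Integrating these bounds proves (a).

(b), (c) The field $\Delta$ is additive. By (a), if $\|z'-z\|=d$, then $s\Delta(z,z')$ has exponential Orlicz norm at most $C(d^{1/3}+d^{1/2})$. Dudley's chaining bound shows that $\Delta_d$ has Orlicz norm at most $Cd^{1/3}$ for $d\leq1$. For $d\geq1$, cover the ball by $Cd^2$ balls of a small fixed radius, and apply (a) with $\lambda=2As$ to their centers. This proves (b). The bound in (c) fails on a cell at distance $d$ with probability at most $C\exp(-c(r+d^{3/5})/\sqrt{1+d})$. The sum of these over all cells is at most $Ce^{-cr^{1/6}}$.
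\end{proof}

In the two remaining proofs we use Lemma \ref{lm:dual} with slopes $(-s/2,s/2)$. Outside the strip, the weights $w$ are i.i.d.\ and independent of $X$ under both laws. With $X(v)=1$ and $T'=t_v-t_o$, we have:
\begin{equation}\label{eq:tilt}
d\Pp=e^{\Lambda T'}X(o)^{-s}\,d\Q.
\end{equation}
We write $B_\pm=B_{\pm s/2}$, so that Proposition \ref{prop:rankone} applies by \eqref{eq:sandwich}.

Suppose that $\Xi$ is at most the sum of $Z(u',v')$ over the sites in $t_o<t\leq t_v$ with $\|u'-o\|,\|v'-v\|\leq b$, where $b\geq1$. By \eqref{eq:ZX} and Lemma \ref{lm:fluct}(b), $\E_\Q(\Xi/X(o))^{2s}\leq e^{Cb}$. So for every event $\Omega$:
\begin{equation}\label{eq:bad}
\Pp(\Xi>e^L,\ \Omega^c)\leq e^{\Lambda T'-sL+Cb}\,\Q(\Omega^c)^{1/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:isolation}]
By Lemma \ref{lm:chernoff} and \eqref{eq:count}, the expected number of high pairs of cells with $d>\tau^{2/3}$ or $\kappa(\tau-\tau')>6h$ is at most $\tau^Ce^{-h}$. There are at most $\tau^Ce^{\cE+3h}$ other pairs of cells. So it suffices to show that each of them is bad with probability $O(e^{-\cE-4h})$. Fix one, represented by $(u,v)$, and put $o=u_-$. Below, $u'$ and $v'$ range over the sites of $D$ within $\tau^{1.1}$ of $u$. By \eqref{eq:L0}, a contribution of $\exp(C\tau^{2/3}/s)$ to $Z$ gives a contribution of $o(e^{L_*})$ to $G$.

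We first compare $G$ with $G^\circ$. By Lemma \ref{lm:moment}, outside an event of probability $e^{-\tau^{1.01}}$ we have $s\log Z(u',v')\leq\tau^{1.02}-|\hat x_{v'}-\hat x_{u'}|/2$ whenever $\hat t_{v'}-\hat t_{u'}\leq2\tau$. Cut a path where it first moves sideways by $\tau^{1.05}$. For the pairs in (G3), this shows that the paths omitted from $G^\circ$ contribute at most $1$ to $Z$.

Next we extend our fields beyond the strip. Continue $1/X$ and $1/B_\eta$ to $t>t_v$ as forward solutions for $w$. The inequality $B_\eta\leq X$ for $|\eta|\leq s/2$ persists. Let $\phi=\Phi(B_-,B_+)$ on $t_o<t\leq t_v$, and let $B'_\eta=B_\eta$ on $t>t_o$. Continue $\phi$ and $B'_\eta$ to $t\leq t_o$ as backward solutions for $w$. Under $\Q$, both $B_\eta$ and $B'_\eta$ have the stationary law, so Lemma \ref{lm:fluct} applies to them.

Put $r=\log^{13}\tau$. Let $\Omega$ be the event that the following hold for $\eta\in\{0,\pm s/4,\pm s/2\}$:
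\begin{itemize}
\item the bound of Lemma \ref{lm:fluct}(c) holds for $B'_\eta$, with $z=o^+$ and with $z=v$;
\item the ratios of $B_\eta$ across all edges within distance $\tau^2/s$ of $o$ lie in $[e^{-r/s},e^{r/s}]$.
\end{itemize}
Then $\Q(\Omega^c)\leq Ce^{-cr^{1/6}}$. By \eqref{eq:bad} and \eqref{eq:L0}, the probability that our pair is high and $\Omega$ fails is at most $C\exp(h-\cE-cr^{1/6})$. By \eqref{eq:tilt}, the event $s\log X(o)>\Lambda T'+\cE+r$ has $\Pp$-probability at most $e^{-\cE-r}$. Since $r^{1/6}/h\to\infty$, it remains to prove (G2) and the rank one part of (G3) when $\Omega$ holds and:
\begin{equation}\label{eq:Xo}
s\log X(o)\leq\Lambda T'+\cE+r.
\end{equation}

If $[t_{u'},t_{v'}]$ misses $(t_o,t_v]$, then \eqref{eq:triv}, applied to $B'_0$ or to $1/B_0$, gives $Z(u',v')\leq\exp(C\tau^{2/3}/s)$. For all other pairs with $t_{u'}\leq t_{v'}$:
\begin{equation}\label{eq:rankone}
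\Big|Z(u',v')-\frac{\phi(u')}{X(v')}\Big|\leq4e^{r/s}\frac{B'_0(u')}{B_0(v')}\leq\exp(C\tau^{2/3}/s).
\end{equation}
Inside the strip, the first inequality is Proposition \ref{prop:rankone}. It extends beyond the strip because all its terms then satisfy the same recursions, in $u'$ and in $v'$. This completes (G3).

For (G2) we bound the rank one term. We claim that:
\[
|\phi(u')|\leq2e^{r/s}X(o)\,B'_\eta(u')/B_\eta(o),
\]
for $\eta=\pm s/2$ if $u'$ is in the strip, and for $\eta=\pm s/4$ if it is earlier. The first case follows from \eqref{eq:phimin} and $B_\pm(o)\leq X(o)$. For the second, note that on the line $t_o$ we have $B_-\leq X(o)B_\eta/B_\eta(o)$ weakly to the right of $o$, and the same bound for $B_+$ weakly to the left. So \eqref{eq:phimin} gives the claim on the line $t_o+1$, and the recursion carries it backward.

Similarly, we use $1/X(v')\leq1/B_\eta(v')$, with $\eta=\pm s/2$ in the strip and $\eta=\pm s/4$ after it. Let $z=(x,t)$ stand for $o-u'$ or $v'-v$. By \eqref{eq:mean}, the better choice of sign gives:
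\[
s\,m_\eta(z)=\begin{cases}\frac14\hat t-|\hat x|&\text{in the strip, where }t\leq0,\\[2pt]
(\frac1{16}+o(1))\hat t-(\frac12+o(1))|\hat x|&\text{outside it, where }t\geq0.\end{cases}
\]
Since $\frac1{16}<\frac1{12}<\frac14$, both expressions are at most $\Lambda t-c\|z\|$. Using $\Omega$ and \eqref{eq:Xo}, we obtain:
\[
s\log\Big(e^{\mu(t_{v'}-t_{u'})}\frac{|\phi(u')|}{X(v')}\Big)\leq\cE+\kappa(\hat t_{v'}-\hat t_{u'})+Cr-c\|u'-o\|-c\|v'-v\|.
\]
Either $\kappa=0$ or $T=N$, so the first two terms sum to at most $sL_0$. Thus a high pair has $\|u'-o\|+\|v'-v\|\leq Cr$, which proves (G2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:shift}]
On the line of $v$, the outward steps of $\log X$ are i.i.d.\ under $\Q$, with density $p(\xi)$ proportional to $e^{(\theta+s/2)\xi}(1+e^\xi)^{-\gamma}$. On each side take the $M$ steps with $\tau/16\leq|\hat x-\hat x_v|\leq\tau/8$, so that $M$ is comparable to $\tau/s^2$. Given $y_\pm=O(\sqrt\tau)$, increase each of these steps by $y_-/(sM)$ on the left and by $y_+/(sM)$ on the right. Keep the dual weights unchanged, and mark the resulting objects with a star. For every nonnegative functional $F$:
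\[
\E_\Q F=\E_\Q[F^*\mathsf D],\qquad \mathsf D=\prod_ip(\xi_i^*)/p(\xi_i).
\]
The function $(\log p)'$ is bounded and has mean zero, and $(\log p)''$ is bounded. So Hoeffding's inequality gives $\E_\Q[1/\mathsf D]\leq C$. If $|y_\pm|\leq2h$, it also gives $\Q(|\log\mathsf D|>\tau^{-1/4})\leq e^{-\tau^c}$.

Let $X^{\rm in}$ and $X^{\rm out}$ be the parts of $X$ generated by $|\hat x-\hat x_v|\leq\tau/8$ and by $|\hat x-\hat x_v|\geq\tau/16$. Let $\Omega$ be the event of Lemma \ref{lm:fluct}(c) for $z=v$, $r=\sqrt\tau$ and $\eta\in\{0,\pm s/2,\pm s\}$. Then $\Q(\Omega^c)\leq e^{-\tau^c}$. On $\Omega$, by \eqref{eq:exit}, \eqref{eq:sandwich} and \eqref{eq:mean}, the following hold within $4K$ of $o$ and of $v$ respectively:
\begin{align}
&s\log B_\pm=\tau/4+o(\tau),\quad s\log B_0=o(\tau),\quad s\log X^{\rm in}\leq\tau/8+o(\tau),\label{eq:nearo}\\
&s\log X=o(\tau),\quad s\log X^{\rm out}\leq-\tau/16+o(\tau).\label{eq:nearv}
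\end{align}

(a) Take $y_-=y_+=y':=y+s$. Then:
\[
|X^*-e^{y'/s}X|\leq e^{|y'|/s}X^{\rm in},\qquad|X^*-X|\leq e^{|y'|/s}X^{\rm out}.
\]
The maps $X\mapsto X^<$ and $X\mapsto X^>$ are linear and positive, so the first bound also holds for these parts. Lemma \ref{lm:wronskian}, the bound on the derivatives of $\Phi$, and \eqref{eq:nearo}--\eqref{eq:nearv} now show that on $\Omega$, for all entries of our matrix:
\[
|e^{-y'/s}Z^*(u',v')-Z(u',v')|\leq e^{-\tau/(20s)}X(o).
\]
Hence $\Xi^*\geq e^{y'/s}(\Xi-e^{-\tau/(30s)}X(o))$. Also $X^*(o)\leq2e^{y'/s}X(o)$.

Let $\Omega'$ be the event that $\Omega$ holds, $|\log\mathsf D|\leq\tau^{-1/4}$, $\Xi>e^L$ and $X(o)\leq e^{L+\tau/(40s)}$. By \eqref{eq:tilt} and \eqref{eq:bad}, $\Pp(\Omega')\geq\Pp(\Xi>e^L)-e^{\Lambda T'-sL-\tau^c}$. On $\Omega'$ we have $\Xi^*>e^{L+y/s}$. Therefore:
\[
\Pp(\Xi>e^{L+y/s})\geq e^{\Lambda T'}\E_\Q\big[\mathsf D\,X^*(o)^{-s};\,\Omega'\big]\geq(1-o(1))e^{-y}\,\Pp(\Omega').
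\]
This is one half of the claim. The other half follows by replacing $(L,y)$ with $(L+y/s,-y)$.

(b) Let $o'$ be the rightmost predecessor of a site of $S$. On the line of $o$, the functions $s\log B_\pm$ are random walks, with drift $\pm1$ and variance $2+o(1)$ per unit of $\hat x$. By this and Lemma \ref{lm:fluct}(a), for large $A$ the following hold together with $\Omega$, with $\Q$-probability at least $1/2$:
\begin{itemize}
\item $s|\log B_\pm(o)-\Lambda'T'|\leq A\sqrt\tau$;
\item $s\log(B_+/B_-)$ increases by at least $5$ from $o$ to $o'$;
\item $s\log(B_+/B_+(o))\geq-A$ between $o$ and $o'$.
\end{itemize}
By the pigeonhole principle, there are deterministic $z_\pm=sL+O(\sqrt\tau)$ and an event $\Omega'$ with $\Q(\Omega')\geq c/\tau$, on which all this holds and $s\log B_\pm(o)\in[z_\pm,z_\pm+1]$. Choose:
\[
y_+=sL+A+1-z_+,\qquad y_-=sL+A+3-z_-.
\]

Split $X^*$ at $v$ as in Lemma \ref{lm:wronskian}. Each part depends on only one half of the profile. So by \eqref{eq:halves} and \eqref{eq:nearo}, between $o$ and $o'$ the two parts equal $(1+o(1))e^{y_\pm/s}B_\pm$. On $\Omega'$, the ratio $q^*$ therefore falls from $1-o(1)$ at $o$ to $o(1)$ at $o'$, while $X^*\geq\frac12e^{L+1/s}$ in between. Since $|S|=O(s^{-2})$, some $u\in S$ has $q^*(u_-)-q^*(u_+)\geq cs^2$. Lemma \ref{lm:wronskian} gives $Z^*(u,v)\geq cs^2e^{L+1/s}>e^L$. Moreover, $X^*(o)^{-s}\geq ce^{-sL}$. By \eqref{eq:tilt} and the Cauchy--Schwarz inequality:
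\[
\Pp\big(\max_{u\in S}Z(u,v)>e^L\big)\geq ce^{\Lambda T'-sL}\,\E_\Q[\mathsf D;\Omega']\geq ce^{\Lambda T'-sL}\frac{\Q(\Omega')^2}{\E_\Q[1/\mathsf D]}\geq c\,\tau^{-2}e^{\Lambda T'-sL}.\qedhere
\]
\end{proof}

\end{document}
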